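\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}

\title{Frustration-Free Spin Chains with a Unique Ground State\\ and without the Split Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper is concerned with the entanglement of unique ground states of frustration-free quantum spin chains. Liu and Yi conjectured that, for translation-invariant interactions with exponential decay, such a state obeys an area law and has a half-chain algebra of type I. We disprove this conjecture.

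Our models are qubit chains. Their interaction terms are multiples of mutually commuting projections, with norms that decay as fast as one wishes. They have exactly one ground state, and this state is annihilated by every term. Its half-chain algebra can be arranged to be of type II$_\infty$ or of type III$_\lambda$ for any $\lambda\in[0,1]$. The entropy of an interval diverges, but along a sequence of lengths it stays below any prescribed divergent function. The construction rests on a hierarchy of markers in which each level is encoded, with a random displacement, in the level below. We also prove that a translation-invariant chain with exactly one state of zero energy has no other ground state.
\end{abstract}

\section{Introduction}

How much entanglement a ground state can carry is a basic question of quantum many-body theory. For an infinite spin chain it has two standard formulations. One may ask how the entropy of an interval grows with its length, or one may ask for the type of the von Neumann algebra generated by the observables on a half-line. This algebra is of type I precisely when the two halves of the chain are split. In the presence of a spectral gap both questions are settled: the entropy is bounded \cite{Ha}, and bounded entropy implies the split property \cite{Ma}. Critical free fermions, on the other hand, have logarithmic entropy and half-chain algebras of type III$_1$ \cite{LSW}.

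Keyl, Matsui, Schlingemann and Werner \cite{KMSW} raised the question whether other types occur for translation-invariant pure states. It was recently answered by Liu and Yi \cite{LY}, who used infinite Blaschke products to obtain quasifree states of type II$_\infty$ and III$_\lambda$, $0<\lambda\le1$. These are unique ground states of interactions with superpolynomial decay. For free fermions with exponential decay and no flat band at the Fermi energy, the same authors showed that only the two familiar alternatives remain. This led them to the following conjecture \cite[Section 1]{LY}.

\begin{quote}
Let a translation-invariant interaction with exponentially decaying terms have a unique ground state. Then either the half-chain algebra is of type I and an area law holds, or it is of type III$_1$ and the entropy grows at least logarithmically. If the interaction is frustration-free, the first alternative holds.
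\end{quote}

The last sentence is the main subject of the present paper. It reflects the evidence that gapless frustration-free systems do not have a conformal scaling limit, see for instance \cite{MSW}. Frustration-free chains with large entanglement have been known for some time, notably the Motzkin chains \cite{BCMNS,MS}. Their ground states, however, are singled out by boundary terms, and on the infinite line these models have many states of zero energy, among them product states. Uniqueness in infinite volume is a severe requirement. It means that the local constraints fix the state in every window, whatever is imposed far away.

We shall show that this requirement does not enforce the split property, even if all terms of the interaction commute and their decay is faster than exponential. Given any infinite tensor product $\mathcal F$ of matrix algebras, we construct a frustration-free interaction of this kind whose unique ground state has the half-chain algebra $\mathcal F\otimes\mathcal R\otimes\mathcal B(\ell^2)$, where $\mathcal R$ is the hyperfinite II$_1$ factor. Both parts of the conjecture therefore fail. The precise statement is Theorem \ref{main}.

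The strategy is the following. A configuration of the chain is read as a set $Y_1\subset\Z$. Its pattern of distances encodes a much sparser set $Y_2$, which in turn encodes $Y_3$, and so on. Between two neighbouring points of $Y_{n+1}$, the set $Y_n$ is essentially an arithmetic progression whose phase is a free variable, and the interaction forces this variable into a uniform superposition. This has two consequences. First, no point of any level has a preferred position, so that information stored at infinitely high levels is locally invisible. This gives uniqueness. Second, both halves of the chain can read off the phase at every level, so that each level contributes an entangled pair across a cut.

Several ingredients have a history. Ground states whose amplitudes are square roots of a classical measure go back to Rokhsar and Kivelson \cite{RK}, see also \cite{VWPC}. Hierarchies enforced by local rules are familiar from aperiodic tilings \cite{Ro}, and random displacements at every level from Ornstein's construction in ergodic theory \cite{Or}. Widely separated scales, each contributing a fixed amount of entanglement, also underlie the examples of \cite{LY}. Finally, we exclude ground states of positive energy by means of the recovery maps of Fawzi and Renner \cite{FR}. Such maps were used to glue states together in \cite{BK}.

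The paper has the following structure. Section \ref{prelim} fixes the setting. In Section \ref{constr} we define the models and verify that their ground state is unique. Section \ref{ent} determines the half-chain algebra, estimates the entropy, and ends with the main theorem and examples. Open questions are discussed in Section \ref{concl}. Two results that do not depend on the particular models are proved in Appendix \ref{app}.

\section{Preliminaries}\label{prelim}

\subsection{Quantum Spin Chains}

All intervals are intervals of integers. We write $\A=\bigotimes_{\Z}M_2(\mathbb C)$ for the algebra of the qubit chain, $\A_I$ for the subalgebra belonging to $I\subset\Z$, and $\A_R=\A_{[0,\infty)}$. A \emph{configuration} is an element of $\{0,1\}^\Z$, which we identify with a subset of $\Z$. Its restrictions to finite intervals are called \emph{words}; they label the standard basis vectors $|v\rangle$. Functions of finitely many sites are identified with diagonal elements of $\A$. Hence every state $\rho$ defines a probability measure $\mu_\rho$ on configurations.

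An \emph{interaction} assigns to each finite interval $I$ a positive element $\Phi(I)\in\A_I$. It is always assumed to be translation invariant, with $\sum_{I\ni0}\|\Phi(I)\|<\infty$. A state $\rho$ is a \emph{ground state} if
\begin{equation}\label{gs}
\sum_I\rho\big(A^*[\Phi(I),A]\big)\ge0\qquad\text{for all local }A\in\A ,
\end{equation}
cf. \cite[Section 6.2]{BR}. No invariance under translations is required of $\rho$. We say that $\rho$ has \emph{zero energy} if $\rho(\Phi(I))=0$ for all $I$. Such a state satisfies \eqref{gs}, and $\Phi$ is called \emph{frustration-free} if one exists. The states of zero energy form a translation-invariant face of the state space. If there is only one, it is therefore pure and translation invariant.

For a pure state $\omega$ with GNS representation $\pi_\omega$, the \emph{half-chain algebra}
\[
\M_R(\omega)=\pi_\omega(\A_R)''
\]
is a factor. We denote by $S_\omega(L)$ the von Neumann entropy of $\omega$ on $[0,L)$. The \emph{area law} is the statement $\sup_LS_\omega(L)<\infty$. By Matsui's theorem \cite{Ma}, it implies that $\M_R(\omega)$ is of type I.

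\subsection{States from Probability Measures}\label{sqrt}

Let $\tilde m$ be a finite measure on a standard Borel space. For a finite measure $m\ll\tilde m$ we put $\sqrt m=(dm/d\tilde m)^{1/2}\in L^2(\tilde m)$. A Borel bijection $\theta$ that preserves the class of $\tilde m$ acts unitarily on $L^2(\tilde m)$, sending $f\sqrt m$ to $(f\circ\theta^{-1})\sqrt{\theta_*m}$.

Now let $\mu$ be a probability measure on configurations. By a \emph{flip} we mean the exchange $0\leftrightarrow1$ on a finite set of sites. Let $\tilde\mu$ be a convex combination, with positive coefficients, of the images of $\mu$ under all flips. Multiplication operators and flips define a representation of $\A$ on $L^2(\tilde\mu)$, with cyclic vector $\sqrt\mu$. We call the corresponding state $\omega_\mu$. For words $w,w'$ on $I$ it is given by a Hellinger integral,
\begin{equation}\label{hell}
\omega_\mu(|w'\rangle\langle w|)=\int\sqrt{\mu(w,dz)\,\mu(w',dz)}
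=\lim_{N\uparrow\Z}\ \sum_{z\in\{0,1\}^{N\setminus I}}\sqrt{\mu(wz)\,\mu(w'z)} ,
\end{equation}
where $z$ in the integral is the configuration outside $I$. If $\mu(G)>0$, then $\omega_{\mu(\cdot|G)}$ is a vector state in the same representation. The same definitions apply on the half-line.

\section{Construction of the Models}\label{constr}

We first describe a set of classical configurations and a family of local moves on it. The moves are then turned into commuting projections. The last step is to show that these projections leave room for only one state.

\subsection{Framework}

The input of the construction is a sequence of integers $r_n\ge1$, together with strictly positive probability vectors $q_n$ on $\{1,\dots,r_n\}$, $n\ge1$. We choose integers $a_n$ inductively, subject to
\begin{equation}\label{par}
b_n=(r_n+5)a_n,\qquad \ell_1=1,\quad \ell_{n+1}=10\,b_n,\qquad a_n\ge2^{n+3}\ell_n .
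\end{equation}
In particular $b_1+\dots+b_n\le2b_n$.

An \emph{$n$-net} is a subset of $\Z$, unbounded in both directions, in which consecutive points have a distance between $a_n$ and $b_n$. A \emph{gap} of a net is a closed interval $[p,p']$ between consecutive points, and $p'-p$ is its length. A \emph{label of level $n$} is a pair $(u,c)$, consisting of a phase $u\in\{0,\dots,a_n-1\}$ and a colour $c\in\{1,\dots,r_n\}$. Labels carry the probability
\[
\nu_n(u,c)=q_n(c)/a_n .
\]

\begin{definition}\label{enc}
Let $a=a_n$, $a_{n+1}\le g\le b_{n+1}$ and $m=\lfloor g/a\rfloor-2$. For a label $(u,c)$ of level $n$ put
\[
W_n(g;u,c)=\{2u\}\cup\big\{u+ka:\ k=3,\ \text{ or }\ 4+c\le k\le m-1-c,\ \text{ or }\ k=m\big\}\subset[0,g).
\]
Let $y$ be an $(n+1)$-net, each of whose gaps carries a label of level $n$. Its \emph{encoding} is the union, over all gaps $[p,p']$ with label $(u,c)$, of the sets $p+W_n(p'-p;u,c)$.
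\end{definition}

Consider a point of $y$ with label $(u,c)$ to its left and $(u',c')$ to its right. Near this point, the successive distances in the encoding are
\begin{equation}\label{dist}
\dots,\,a,\,a,\ \ (1+c)a,\ \ d,\ \ 3a-u',\ \ (1+c')a,\ \ a,\,a,\,\dots
\end{equation}
Here $d=g+2u'-u-ma$ satisfies $a<d<5a$, because $g-3a<ma\le g-2a$. By \eqref{par} the runs of $a$'s are not empty. Thus the encoding is an $n$-net in which the distances exceeding $a_n$ come in blocks of exactly four.

These blocks allow for decoding. For an arbitrary $x\subset\Z$, let $D_n(x)$ be the set of all $p$ with the following property: there are five consecutive points $x_1<\dots<x_5$ of $x$, with all four distances in $(a_n,b_n]$, such that
\[
x_3=p+2u,\qquad x_4=p+u+3a_n\qquad\text{for some }u\in\{0,\dots,a_n-1\}.
\]
If $x$ is an encoding of $y$, then \eqref{dist} shows that $D_n(x)=y$ and that $x$ determines all labels. We set
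\[
Y_1(x)=x,\qquad Y_{n+1}(x)=D_n(Y_n(x)).
\]
Whether $p\in D_n(x)$ depends only on the sites within distance $3b_n$ of $p$. Consequently,
\begin{equation}\label{radius}
\text{whether }p\in Y_{n+1}(x)\text{ depends only on }x\cap[p-6b_n,p+6b_n].
\end{equation}

Let $X_n$ be the set of configurations that arise from an $(n+1)$-net by $n$ successive encodings with arbitrary labels. For $x\in X_n$ the intermediate nets are the sets $Y_j(x)$, and we may speak of the labels of the gaps of $Y_{j+1}(x)$, $j\le n$. Membership in $X_n$ is a local condition. Indeed, define the \emph{test} $\tau_{k,t}(x)$ to be $1$ if $Y_{k+1}(x)$ has consecutive points $p\le t<p'$ such that $a_{k+1}\le p'-p\le b_{k+1}$ and
\[
Y_k(x)\cap[p,p')=p+W_k(p'-p;u,c)\quad\text{for some label }(u,c),
\]
and to be $0$ otherwise. Each test depends on finitely many sites, and
\begin{equation}\label{tests}
X_n=\{x:\ \tau_{k,t}(x)=1\text{ for all }k\le n,\ t\in\Z\}.
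\end{equation}
The $X_n$ are non-empty, compact and decreasing. We put $X=\bigcap_nX_n$.

For an $(n+1)$-net $y$, let $\mu_{n,y}$ be the law of the configuration obtained from $y$ when all labels are chosen independently according to $\nu_n,\dots,\nu_1$. A probability measure $\mu$ on $X$ is called \emph{consistent} if, for every $n$, its conditional law given $Y_{n+1}=y$ is $\mu_{n,y}$. An important role is played by the events
\[
G_n=\{x:\ Y_n(x)\cap(-\ell_n,\ell_n)=\emptyset\}.
\]

\begin{lemma}\label{basic}
\begin{itemize}
\item[a)] If $x\in X_n$ and the gap $[p,p']$ of $Y_{n+1}(x)$ has phase $u$, then $Y_n(x)$ coincides with $p+u+a_n\Z$ on $[p+b_n,p'-b_n]$. For $x\in G_{n+1}$, this applies to an interval containing $[-9b_n,9b_n]$.
\item[b)] For $x\in X_n$, the word of $x$ on $[-M,M]$ is determined by $Y_n(x)\cap[-M-2b_n,M+2b_n]$ and the labels of levels less than $n$.
\item[c)] Every consistent measure $\mu$ satisfies $\mu(Y_n\cap(-L,L)\ne\emptyset)\le4L/a_n$. In particular $\mu(G_n)\ge1-2^{-n-1}$.
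\item[d)] There is at most one consistent measure.
\end{itemize}
\end{lemma}

\begin{proof}
a) The long run in $W_n(g;u,c)$ starts at $u+(4+c)a_n<b_n$ and ends at $u+(m-1-c)a_n>g-b_n$.

b) The part of $Y_k$ in an interval $I$ is determined by the labelled gaps of $Y_{k+1}$ that meet $I$. These lie within distance $b_{k+1}$ of $I$. Iterate, and use $b_2+\dots+b_n\le2b_n$.

c) Condition on $Y_{n+1}$, and let $p\le t<p'$ be consecutive points of it. If $t\in Y_n$, then $t=p+2u$ or $t\equiv p+u$ modulo $a_n$. Each alternative holds for at most one phase $u$. So $t\in Y_n$ has probability at most $2/a_n$. Now sum over $t$ and use \eqref{par}.

d) Condition on a value of $Y_{n+1}$ for which $G_{n+1}$ holds. By a), $Y_n$ is a progression with uniformly distributed phase on $[-9b_n,9b_n]$. By b), the conditional law of the word on $[-b_n,b_n]$ is then a fixed law, which depends neither on $Y_{n+1}$ nor on $\mu$. By c), any two consistent measures differ on this window by at most $2^{-n-1}$ in total variation. Let $n\to\infty$.
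\end{proof}

\subsection{Local Moves}

A \emph{region of depth $n$} is a sequence $\bU=(U_1,\dots,U_n)$ of finite subsets of $\Z$ such that
\begin{equation}\label{region}
U_{j-1}\supset U_j+[-b_{j+1},b_{j+1}],\qquad 2\le j\le n .
\end{equation}
Unions of regions are formed componentwise. A region of smaller depth is extended by empty sets.

To $\bU$ we associate a random move $x\mapsto x'$ on $X_n$. Keep $Y_{n+1}$, and proceed for $j=n,\dots,1$ as follows. Each gap of the new net $Y_{j+1}'$ that meets $U_j$ receives a new independent label with law $\nu_j$. Every other gap keeps its old label. Let $Y_j'$ be the resulting encoding, and finally $x'=Y_1'$. This is well defined: by \eqref{region}, $Y_j'$ differs from $Y_j$ only inside $U_{j-1}$, so the two nets have the same gaps disjoint from $U_{j-1}$.

The possible outcomes form a finite set, the \emph{$\bU$-class} of $x$. It consists of those $x'\in X_n$ that have the same $Y_{n+1}$ as $x$ and, for each $j\le n$, the same labelled gaps of $Y_{j+1}$ disjoint from $U_j$. So the classes partition $X_n$. The probability of the outcome $x'$ is
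\[
w_\bU(x')=\prod_{j=1}^n\ \prod_{J}\nu_j(\text{label of }J),
\]
where $J$ runs through the gaps of $Y_{j+1}(x')$ that meet $U_j$. We define a kernel by
\[
E_\bU(x,x')=\sqrt{w_\bU(x)\,w_\bU(x')}
\]
if $x,x'$ lie in the same class, and $E_\bU(x,x')=0$ otherwise. On each class it is an orthogonal projection of rank one.

\begin{lemma}\label{product}
For regions $\bU,\bV$ of depth at most $n$ one has $E_\bU E_\bV=E_{\bU\cup\bV}$ on $X_n$.
\end{lemma}

\begin{proof}
Let $K_\bU(x,x')$ be the transition probability of the move. Perform first the move $\bU$, then the move $\bV$. We draw the new labels from two independent families $\lambda'_{j,p}$ and $\lambda''_{j,p}$ of independent variables, indexed by the level and by the left end of the gap. Consider a gap of the final net of level $j+1$, with left end $p$.
\begin{itemize}
\item If it meets $V_j$, its label is $\lambda''_{j,p}$.
\item If it misses $V_j$, it was already a gap after the first move. Its label is then $\lambda'_{j,p}$ if it meets $U_j$, and the original label otherwise.
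\end{itemize}
The final net of level $j+1$ depends only on variables of levels greater than $j$. Given these, the gaps meeting $U_j\cup V_j$ thus have independent labels with law $\nu_j$. This proves $K_\bU K_\bV=K_{\bU\cup\bV}$.

Each class of $\bU\cup\bV$ is a finite union of $\bU$-classes, and likewise of $\bV$-classes. With $W=w_{\bU\cup\bV}$, the ratio $W/w_\bU$ is constant on $\bU$-classes, since it only involves gaps that miss the sets $U_j$. Hence $E_\bU=W^{1/2}K_\bU W^{-1/2}$. The same formula holds for $\bV$ and for $\bU\cup\bV$, and the claim follows.
\end{proof}

For finite $T\subset\Z$ we denote by $\bU(n,T)$ the smallest region of depth $n$ with $U_n=T$. It is the union of the regions $\bU(n,\{t\})$, $t\in T$. Put
\[
\kappa_n=4b_{n+1},\qquad B_n(t)=[t-\kappa_n,t+\kappa_n].
\]
The sets of $\bU(n,\{t\})$, and the gaps meeting them, lie within distance $2b_{n+1}$ of $t$. Together with \eqref{radius}, this gives the following locality properties for all $k\le n$.
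\begin{itemize}
\item[(L1)] The test $\tau_{k,t}(x)$ and the condition $t\in Y_{k+1}(x)$ depend only on $x\cap B_n(t)$. For $x\in X_k$, so do the gaps of $Y_{k+1}(x)$ containing $t$ and their labels.
\item[(L2)] The move $\bU(k,\{t\})$ alters only sites in $B_n(t)$. Its outcomes there, and their weights, depend only on $x\cap B_n(t)$.
\end{itemize}

\begin{lemma}\label{connect}
Let $x,x'\in X_n$ agree outside a finite interval $I$, and let $Y_{n+1}(x)=Y_{n+1}(x')$. Then $x$ and $x'$ lie in the same class of $\bU(n,T)$, where $T=I+[-\kappa_n,\kappa_n]$.
\end{lemma}

\begin{proof}
A gap that misses $U_j\supset T$ contains a site $s$ with $B_n(s)\cap I=\emptyset$. By (L1), it is a gap of $x$ if and only if it is a gap of $x'$, and it has the same label in both.
\end{proof}

\subsection{Commuting Projections}

So far the moves are defined on $X_n$ only. To obtain elements of $\A$, we let them act where the neighbouring tests are passed. By \eqref{tests} and compactness, there is an increasing sequence $\sigma_n\ge3\kappa_n$ such that the projection
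\[
Q_{n,t}=\prod_{k\le n}\ \prod_{|s-t|\le\sigma_n}\tau_{k,s}
\]
has the following property: if $Q_{n,t}(x)=1$, then $x$ agrees on $[t-3\kappa_n,t+3\kappa_n]$ with an element of $X_n$. The number $\sigma_n$ can be chosen to depend only on $a_j,r_j$ with $j\le n+1$.

Let $I_{n,t}=[t-\sigma_n-\kappa_n,\,t+\sigma_n+\kappa_n]$. We define $\Pi_{n,t}\in\A_{I_{n,t}}$ on words $v$ as follows. If $Q_{n,t}(v)=0$, then $\Pi_{n,t}|v\rangle=0$. Otherwise, choose $z\in X_n$ agreeing with $v$ on $[t-3\kappa_n,t+3\kappa_n]$, and set
\begin{equation}\label{Pi}
\Pi_{n,t}|v\rangle=\sum_{z'}E_{\bU(n,\{t\})}(z,z')\,|v'\rangle ,
\end{equation}
where $v'$ equals $z'$ on $B_n(t)$ and equals $v$ elsewhere. By (L2) the choice of $z$ is irrelevant.

\begin{proposition}\label{commute}
The operators $\Pi_{n,t}$ are mutually commuting orthogonal projections with non-negative matrix elements. Each $\Pi_{n,t}$ commutes with all tests and with all local functions of $Y_{n+1}$.
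\end{proposition}

\begin{proof}
Extend $v$ and $v'$ in \eqref{Pi} to configurations, in the same arbitrary way. If $|s-t|>2\kappa_n$, they agree on $B_n(s)$. If $|s-t|\le2\kappa_n$, they agree on $B_n(s)$ with $z$ and $z'$, respectively. Now $z$ and $z'$ belong to $X_n$ and have the same $Y_{n+1}$. By (L1), all tests of level at most $n$ therefore take the same value on $v$ and $v'$, and $Y_{n+1}(v)=Y_{n+1}(v')$. Tests of higher level are functions of $Y_{n+1}$. This proves the last assertion. In particular $Q_{n,t}(v')=1$, so $\Pi_{n,t}$ is a direct sum of projections of rank one on the range of $Q_{n,t}$.

Let $k\le n$. Both $\Pi_{n,t}$ and $\Pi_{k,s}$ commute with $Q_{n,t}Q_{k,s}$, and both of their products vanish on its kernel. It remains to consider a word on which $Q_{n,t}Q_{k,s}=1$. If $|s-t|>2\kappa_n$, the two operators read and alter disjoint sets of sites, by (L2). If $|s-t|\le2\kappa_n$, then $B_n(s)$ and $B_n(t)$ lie in an interval on which the word agrees with a single $z\in X_n$. The operators then act as $E_{\bU(n,\{t\})}$ and $E_{\bU(k,\{s\})}$ act on $z$, and they commute by Lemma \ref{product}.
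\end{proof}

\begin{definition}\label{model}
Given numbers $\varepsilon_n>0$ with $\sum_n\varepsilon_n|I_{n,0}|<\infty$, the interaction of the model is
\[
\Phi(I_{n,t})=\varepsilon_n\,(1-\Pi_{n,t}),\qquad n\ge1,\ t\in\Z,
\]
and $\Phi(I)=0$ for all other intervals.
\end{definition}

The states of zero energy do not depend on the $\varepsilon_n$. We are therefore free to let these numbers decay as fast as we like.

\subsection{Verifying the Uniqueness of the Ground State}

\begin{proposition}\label{unique}
There is exactly one consistent measure $\mu$. The state $\omega=\omega_\mu$ has zero energy, and it is the only ground state of $\Phi$.
\end{proposition}

\begin{proof}
A finite product of the $\Pi_{n,t}$ is a projection. It is non-zero, because all matrix elements are non-negative and the diagonal ones are positive on words of $X$. By weak$^*$ compactness, a state of zero energy exists. Let $\rho$ be any such state, with GNS vector $\Omega$. We shall show that $\mu_\rho$ is consistent and that $\rho=\omega_{\mu_\rho}$.

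Since $\Pi_{n,t}\le Q_{n,t}$, the measure $\mu_\rho$ is concentrated on $X$. Fix $n$, a finite set $T$, and an interval $N$ containing $I_{n,t}$ for all $t\in T$. Factoring off the sites in $N$, we write $\Omega=\sum_v|v\rangle\otimes\Omega_v$, so that $\|\Omega_v\|^2=\mu_\rho(v)$. By Lemma \ref{product}, the product $\prod_{t\in T}\Pi_{n,t}$ acts on words of $X$ as $E_\bU$ with $\bU=\bU(n,T)$. It leaves $\Omega$ invariant. Hence
\begin{equation}\label{rigid}
\frac{\Omega_v}{\sqrt{w_\bU(v)}}=\frac{\Omega_{v'}}{\sqrt{w_\bU(v')}}\qquad\text{for words $v,v'$ of $X$ in the same $\bU$-class.}
\end{equation}
In particular $\mu_\rho$ is invariant under the move $\bU$. If $T\supset[-M-2b_n,M+2b_n]$, the move renews all labels of level at most $n$ that influence $[-M,M]$. The outcome on this window then has the law $\mu_{n,Y_{n+1}(x)}$. As $M$ is arbitrary, $\mu_\rho$ is consistent. By Lemma \ref{basic}\,d) it is independent of $\rho$, and we call it $\mu$.

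We turn to the off-diagonal matrix elements. Let $w,w'$ be words on $I=[-M,M]$. Take $n$ with $b_n\ge M$, and put $A=G_{n+1}\cap G_{n+2}$. We claim that
\begin{equation}\label{same}
x\in X\cap A,\quad x'\in X_n,\quad x'=x\text{ outside }I\qquad\Longrightarrow\qquad Y_{n+1}(x')=Y_{n+1}(x).
\end{equation}
By \eqref{radius} the two nets agree outside $[-7b_n,7b_n]$. This interval lies in the interior of a gap of $Y_{n+1}(x)$, since $x\in G_{n+1}$. That gap has the minimal length $a_{n+1}$, by $x\in G_{n+2}$ and Lemma \ref{basic}\,a). So an $(n+1)$-net cannot have an additional point in it, which proves \eqref{same}.

Let $N$ be so large that $A$ depends only on $N$ and that \eqref{rigid} applies to $T=I+[-\kappa_n,\kappa_n]$. Let $v$ be a word on $N$ that belongs to $A$ and equals $w$ on $I$. Denote by $v'$ the word obtained by replacing $w$ with $w'$. Then
\begin{equation}\label{offdiag}
\rho(|v'\rangle\langle v|)=\langle\Omega_{v'},\Omega_v\rangle=\sqrt{\mu(v)\mu(v')}.
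\end{equation}
This is trivial if $\mu(v)\mu(v')=0$. Otherwise both words occur in $X$. Extend $v$ to some $x\in X$, and let $x'$ be $x$ with $w'$ inserted. A test of level at most $n$ either does not involve $I$ or involves only $N$, so $x'\in X_n$. By \eqref{same} and Lemma \ref{connect}, $x$ and $x'$ lie in the same class. Now \eqref{rigid} gives \eqref{offdiag}.

By the Cauchy--Schwarz inequality, the words $v$ outside $A$ contribute at most $\mu(A^c)^{1/2}$ to the sum over $v$ of either side of \eqref{offdiag}. Letting $N\uparrow\Z$ and using \eqref{hell}, we arrive at
\[
\big|\rho(|w'\rangle\langle w|)-\omega_\mu(|w'\rangle\langle w|)\big|\le2\,\mu(A^c)^{1/2}.
\]
The right-hand side tends to zero as $n\to\infty$, by Lemma \ref{basic}\,c). Thus $\omega_\mu$ is the only state of zero energy. By Proposition \ref{glue}, it is the only ground state.
\end{proof}

\section{Entanglement of the Ground State}\label{ent}

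From now on $\mu$ and $\omega$ are as in Proposition \ref{unique}. We shall identify the variables that are shared by the two halves of the chain, and deduce from them the half-chain algebra. Afterwards we estimate the entropy.

\subsection{The Variables at the Cut}

Let $G=X\cap\bigcap_nG_n$. This set is compact, and $\mu(G)\ge1/2$ by Lemma \ref{basic}\,c). For $x\in G$, Lemma \ref{basic}\,a) shows that the gap of $Y_n(x)$ containing the origin has the form
\[
J_n=[-\xi_n,\,a_n-\xi_n],\qquad \ell_n\le\xi_n\le a_n-\ell_n .
\]
We call $J_n$ the \emph{central gap}. The label of $J_{n+1}$ is
\begin{equation}\label{central}
\big(\xi_{n+1}-\xi_n\ \mathrm{mod}\ a_n,\ c_n\big)
\end{equation}
for some colour $c_n$. Put $\zeta_n=(\xi_n,c_n)$ and $\zeta=(\zeta_n)_{n\geq1}$. This sequence takes values in
\[
\cZ=\prod_n\cZ_n,\qquad\cZ_n=\{\ell_n,\dots,a_n-\ell_n\}\times\{1,\dots,r_n\}.
\]
Let $P_n$ be the product of the uniform distribution with $q_n$ on $\cZ_n$, and let $P=\bigotimes_nP_n$. We write $\zeta\sim\zeta'$ if the two sequences differ in finitely many places.

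\begin{lemma}\label{read}
For $x\in G$, the sequence $\zeta(x)$ is determined by $x\cap[0,\infty)$, and also by $x\cap(-\infty,0)$. If $x,x'\in G$ agree on some half-line $[N,\infty)$, then $\zeta(x)\sim\zeta(x')$.
\end{lemma}

\begin{proof}
The first point of $Y_n(x)$ in $[\ell_n,\infty)$ is $a_n-\xi_n$. It lies in the long run inside $J_{n+1}$. By \eqref{dist}, the first subsequent distance exceeding $a_n$ is $(1+c_n)a_n$. So $Y_n(x)\cap[\ell_n,\infty)$ determines $\zeta_n$. By \eqref{radius}, this set depends only on $x\cap[1,\infty)$ if $n=1$, and only on $x\cap[4b_{n-1},\infty)$ if $n\ge2$. This proves the statements about the right half. The argument on the left is the same, since $c_n$ is recorded at both ends of the run.
\end{proof}

\begin{lemma}\label{cut}
There are Borel families $\mu_L^\zeta$ and $\mu_R^\zeta$ of probability measures on the configurations of $(-\infty,0)$ and $[0,\infty)$, with the following properties.
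\begin{itemize}
\item[a)] $\mu(\cdot|G)=\int\mu^\zeta_L\otimes\mu^\zeta_R\,dP(\zeta)$, and $\mu^\zeta_L\otimes\mu^\zeta_R$ is concentrated on $\{x\in G:\zeta(x)=\zeta\}$.
\item[b)] If $\zeta\sim\zeta'$, then $\mu_R^\zeta$ and $\mu_R^{\zeta'}$ have the same marginal on some half-line $[N,\infty)$.
\item[c)] Every flip-invariant Borel set has $\mu_R^\zeta$-measure $0$ or $1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\lambda=(\lambda_{n,p})_{n\ge1,\,p\in\Z}$ be independent labels, $\lambda_{n,p}$ having law $\nu_n$. Fix $\zeta\in\cZ$. Starting from the net $-\xi_{k+1}+a_{k+1}\Z$, we encode $k$ times. At level $n$, the central gap receives the label \eqref{central}, and any other gap with left end $p$ receives $\lambda_{n,p}$. Call the result $x^{(k)}$. By Lemma \ref{basic}\,a) and b), $x^{(k)}$ and $x^{(k+1)}$ agree on $[-7b_{k+1},7b_{k+1}]$. Hence they converge to a configuration $x(\zeta,\lambda)\in G$, which depends continuously on $(\zeta,\lambda)$ and has the prescribed sequence $\zeta$.

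The encoding of a gap lies inside that gap. So the right half of $x(\zeta,\lambda)$ involves only the $\lambda_{n,p}$ with $p>0$, and the left half only those with $p<0$. For fixed $\zeta$ the law of $x(\zeta,\lambda)$ is therefore a product, which we denote by $\mu_L^\zeta\otimes\mu_R^\zeta$.

a) Condition $\mu$ on a value of $Y_{k+1}$ for which all $G_n$ with $n>k$ hold. This value determines $\zeta_n$ for $n>k$. Requiring $x\in G$ with given $\zeta_1,\dots,\zeta_k$ amounts to prescribing the labels of the central gaps $J_{k+1},\dots,J_2$. It has probability $\prod_{n\le k}q_n(c_n)/a_n$, and it leaves all other labels independent. Under $\mu(\cdot|G)$, the variables $\zeta_1,\dots,\zeta_k$ thus have the law $P_1\otimes\dots\otimes P_k$. Given them and $Y_{k+1}$, the word on $[-7b_{k+1},7b_{k+1}]$ is distributed like that of $x^{(k)}$. Let $k\to\infty$.

b) Suppose $\zeta_n=\zeta_n'$ for $n>k$. Then $x(\zeta,\lambda)$ and $x(\zeta',\lambda)$ have the same $Y_{k+1}$, and their nets $Y_k$ differ only inside $J_{k+1}$. Descending through the levels, we see that the configurations agree outside $J_{k+1}+[-2b_k,2b_k]$.

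c) In the same way, changing finitely many $\lambda_{n,p}$ changes only finitely many sites of $x(\zeta,\lambda)$. The claim follows from Kolmogorov's zero-one law.
\end{proof}

\subsection{The Half-Chain Algebra}

Regard $q_n$ as a diagonal density matrix, and let
\[
\mathcal F=\bigotimes_n\big(M_{r_n}(\mathbb C),q_n\big)
\]
be the corresponding infinite tensor product in the sense of Araki and Woods \cite{AW}.

\begin{proposition}\label{factor}
$\M_R(\omega)\cong\mathcal F\otimes\mathcal R\otimes\mathcal B(\ell^2)$.
\end{proposition}

\begin{proof}
Let $\varphi$ be the restriction of $\omega_{\mu(\cdot|G)}$ to $\A_R$. It is a vector state in the representation $\pi_\omega$. As $\M_R(\omega)$ is a factor, $\M_R(\omega)\cong\pi_\varphi(\A_R)''$.

By Lemma \ref{read}, $\zeta$ is a function of the left half of the configuration. For words on an interval in $[0,\infty)$, the Hellinger integral \eqref{hell} of the mixture in Lemma \ref{cut}\,a) is therefore the average of the Hellinger integrals. That is,
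\[
\varphi=\int\omega_{\mu_R^\zeta}\,dP(\zeta).
\]
Let $S_0$ be the compact set of right halves of elements of $G$. By Lemma \ref{read}, $\zeta$ defines a continuous map $S_0\to\cZ$. Lemmas \ref{read} and \ref{cut} show that the hypotheses of Proposition \ref{itpfi} are satisfied. So $\M_R(\omega)$ has a corner isomorphic to
\[
\bigotimes_n\big(M_{|\cZ_n|}(\mathbb C),P_n\big)\cong\bigotimes_n\big(M_{a_n-2\ell_n+1}(\mathbb C),\mathrm{tr}\big)\otimes\mathcal F\cong\mathcal R\otimes\mathcal F .
\]

It remains to see that $\M_R(\omega)$ is infinite, cf. \cite{KMSW}. If it were finite, $\omega|_{\A_R}$ would be normal with respect to the tracial state of $\A_R$. Its translates to the right would then converge to the trace, and by invariance $\omega|_{\A_R}$ would be the trace. This is impossible, since the word $11$ does not occur in $X$. An infinite factor with separable predual is isomorphic to any of its non-zero corners tensored with $\mathcal B(\ell^2)$.
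\end{proof}

\subsection{The Entropy of Intervals}

\begin{proposition}\label{entropy}
One has $S_\omega(L)\to\infty$. Given any function $f$ with $f(L)\to\infty$, the numbers $a_n$ can be chosen in accordance with \eqref{par} such that $S_\omega(L)\le f(L)$ for infinitely many $L$.
\end{proposition}

\begin{proof}
By Proposition \ref{factor} and \cite{Ma}, $S_\omega$ is unbounded. It is concave by strong subadditivity and translation invariance, and it is non-negative. Hence it is non-decreasing and diverges.

Let $n\ge2$, and suppose that $a_1,\dots,a_n$ have been chosen. Put $\kappa=\kappa_{n-1}$ and $d=\sigma_{n-1}+2\kappa$. These numbers do not depend on $a_{n+1}$. Take $L>2d$, and let $A$ be the projection onto the event $Y_{n+1}\cap(-3L,3L)=\emptyset$. We shall choose $a_{n+1}\ge12L^3$, so that $\omega(1-A)\le L^{-2}$ by Lemma \ref{basic}\,c). Denote by $\Omega$ the GNS vector of $\omega$, and by $\omega'$ the state given by $A\Omega/\|A\Omega\|$.

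We bound the rank of $\omega'$ on $[0,L)$. On $X\cap A$, the net $Y_n$ is a progression of step $a_n$ throughout $[0,L)$, by Lemma \ref{basic}\,a). Let $x,\tilde x\in X\cap A$ have the same progression there, and the same first $d$ and last $d$ letters in $[0,L)$. Let $x'$ equal $\tilde x$ on $[0,L)$ and $x$ elsewhere. On every interval $B_{n-1}(s)$ it agrees with $x$ or with $\tilde x$; in the second case we may assume $B_{n-1}(s)\subset[0,L)$. By (L1), $x'\in X_{n-1}$ and $Y_n(x')=Y_n(x)$. By Lemma \ref{connect}, $x$ and $x'$ lie in the same class of $\bU(n-1,T)$, where $T=[d-\kappa,L-d+\kappa)$. So the words of $X\cap A$ on $[0,L)$ fall into at most $a_n4^d$ classes.

The projection $\prod_{t\in T}\Pi_{n-1,t}$ belongs to $\A_{[0,L)}$ and maps all words of one class into a single ray. It leaves $A\Omega$ invariant, by Proposition \ref{commute}. Consequently $\omega'$ has rank at most $a_n4^d$ on $[0,L)$.

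Half the trace distance between $\omega$ and $\omega'$ is at most $\omega(1-A)^{1/2}\le1/L$. The Fannes--Audenaert inequality \cite{Au} states that density matrices of size $D$ at half trace distance $\delta$ have entropies differing by at most $\delta\log D+\log2$. It yields
\[
S_\omega(L)\le\log(a_n4^d)+2\log2 .
\]
The right-hand side is independent of $L$. We first choose $L>2d$ so large that $f(L)$ exceeds it, and then choose $a_{n+1}\ge12L^3$ in accordance with \eqref{par}.
\end{proof}

Collecting Propositions \ref{commute}, \ref{unique}, \ref{factor} and \ref{entropy}, we obtain the main result.

\begin{theorem}\label{main}
Let $\mathcal F$ be an infinite tensor product of matrix algebras with respect to faithful states. Let $\gamma:\mathbb N\to(0,\infty)$ be arbitrary, and let $f(L)\to\infty$. Then there is a translation-invariant interaction $\Phi$ on the qubit chain with the following properties.
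\begin{itemize}
\item[i)] The terms $\Phi(I)$ are non-negative multiples of mutually commuting projections, and $\|\Phi(I)\|\le\gamma(|I|)$.
\item[ii)] $\Phi$ has exactly one ground state $\omega$. It is pure and translation invariant, and $\omega(\Phi(I))=0$ for all $I$.
\item[iii)] $\M_R(\omega)\cong\mathcal F\otimes\mathcal R\otimes\mathcal B(\ell^2)$.
\item[iv)] $S_\omega(L)\to\infty$, while $S_\omega(L)\le f(L)$ for infinitely many $L$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $q_n$ be the eigenvalue lists of the states defining $\mathcal F$, and choose the $a_n$ as in Proposition \ref{entropy}. In Definition \ref{model} take $\varepsilon_n=\min\{\gamma(L_n),e^{-L_n^2}\}$, where $L_n=|I_{n,0}|$.
\end{proof}

\subsection{Examples}

The simplest model has $r_n=1$ for all $n$, so that there are no colours. Its half-chain algebra is the hyperfinite factor of type II$_\infty$.

If $\mathcal F$ is of type III, tensoring with the semifinite factor $\mathcal R\otimes\mathcal B(\ell^2)$ does not change its type in the classification of Connes \cite{Co}. The choice $r_n=2$, $q_n=(1,\lambda)/(1+\lambda)$ with $0<\lambda<1$ gives type III$_\lambda$. Alternating between two values of $\lambda$ with incommensurable logarithms gives type III$_1$. There are also infinite tensor products of matrix algebras of type III$_0$ \cite{AW,Co}.

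\begin{corollary}
Each of the types \textup{II}$_\infty$ and \textup{III}$_\lambda$, $0\le\lambda\le1$, occurs for the unique ground state of a translation-invariant frustration-free qubit chain with $\|\Phi(I)\|\le e^{-|I|^2}$. In each case the area law fails, and one can arrange that $\liminf_LS_\omega(L)/\log L=0$. In particular, both the dichotomy conjectured in \cite{LY} and its frustration-free part are false.
\end{corollary}

\section{Conclusions and Outlook}\label{concl}

We have seen that uniqueness of a frustration-free ground state places no restriction of the conjectured kind on its entanglement, however fast the interaction decays. The mechanism is that the constraint of level $n$ keeps its full effect on the ground state, no matter how small its coefficient $\varepsilon_n$ is. At the same time, the random phases prevent the high levels from leaving a local trace.

Part i) of Theorem \ref{main} cannot be improved to finite range. A frustration-free translation-invariant interaction of finite range, made of commuting projections, has a spectral gap above a unique ground state. The split property then follows from \cite{Ha,Ma}. It is natural to ask whether a frustration-free interaction of finite range with \emph{non-commuting} terms can have a unique ground state without the split property. Our construction does not decide this. Nor does it give an entropy that is sublogarithmic at all lengths, rather than along a sequence.

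\appendix
\section{Auxiliary Results}\label{app}

\subsection{Ground States of Frustration-Free Chains}

A ground state of a frustration-free interaction need not have zero energy, as the example of a domain wall shows. We prove that this cannot happen if the state of zero energy is unique. We shall use the theorem of Fawzi and Renner \cite{FR} in the following form. For every density matrix $\omega_{ABC}$ on a finite-dimensional tripartite system, there is a channel $\mathcal E$ from $B$ to $BC$ such that
\begin{equation}\label{FR}
\|\omega_{ABC}-\mathcal E(\omega_{AB})\|_1\le2\sqrt{S(A|B)-S(A|BC)} .
\end{equation}
Here $S(\cdot|\cdot)$ is the conditional entropy, with natural logarithms.

\begin{proposition}\label{glue}
If an interaction $\Phi$ has exactly one state $\omega$ of zero energy, then $\omega$ is its only ground state.
\end{proposition}

\begin{proof}
Let $\rho$ be a ground state. For a finite interval $M$ put $H_M=\sum_{I\cap M\ne\emptyset}\Phi(I)$. Applying \eqref{gs} to Kraus operators and summing, we see that no channel acting on $M$ can lower the expectation of $H_M$ in $\rho$. Set
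\[
\beta_m=\sum_{I\supset\{-1,0\},\ |I|>m}\|\Phi(I)\|,
\]
so that $\beta_0<\infty$ and $\beta_m\to0$. The channel that replaces the state on $M$ by that of $\omega$ shows $\rho(H_M)\le2\beta_0$. Hence the total energy $e=\sum_I\rho(\Phi(I))$ is finite. We have to show $e=0$.

Let $\alpha_t$ denote the translations. Any limit point, as $N\to\infty$, of the functionals $A\otimes B\mapsto\rho(\alpha_{-N}(A)\alpha_N(B))$ on local elements defines a state on $\A\otimes\A$. Since $e<\infty$, both of its marginals have zero energy and thus equal $\omega$. As $\omega$ is pure, the limit point is $\omega\otimes\omega$. Therefore
\begin{equation}\label{far}
\rho(\alpha_{-N}(A)\alpha_N(B))\longrightarrow\omega(A)\,\omega(B),
\end{equation}
and the same holds with $\omega$ in place of $\rho$.

Fix $m\in\mathbb N$ and $\eta>0$. All entropies below refer to $\omega$. By strong subadditivity, the numbers
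\[
S\big([-m,0)\,\big|\,[0,k)\big)\qquad\text{and}\qquad S\big([0,m)\,\big|\,[-k,0)\big)
\]
decrease in $k$. They are bounded below, so they have limits $s_-$ and $s_+$. Choose $k$ such that both are within $\eta$ of their limits. For $N>k$ consider
\[
M=[-N,N),\qquad A_-=[-N-m,-N),\qquad A_+=[N,N+m),\qquad A=A_-\cup A_+ ,
\]
and let $B$ consist of the first $k$ and the last $k$ sites of $M$. For large $N$, \eqref{far} gives
\[
S(A|B)\le s_-+s_++3\eta,\qquad\|\rho_{AB}-\omega_{AB}\|_1\le\eta .
\]
On the other hand,
\[
S(A|M)=S(A_-|M)+S(A_+|MA_-)\ge s_-+s_+ .
\]
We now discard $M\setminus B$ and apply the channel of \eqref{FR}. This turns $\rho$ into a state whose distance from $\omega$ on $A\cup M$ is at most $\eta'=\eta+2\sqrt{3\eta}$.

The remaining error could still carry an energy proportional to $N$. To remove it, let $P_M$ be the projection onto the kernel of $\sum_{I\subset M}\Phi(I)$, and apply on $M$ the channel
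\[
\sigma\longmapsto P_M\sigma P_M+\mathrm{Tr}\big((1-P_M)\sigma\big)\,\omega_M .
\]
It leaves $\omega_{AM}$ invariant, so it does not increase the distance. In the resulting state, all terms with $I\subset M$ have expectation zero. The terms that cross an end of $M$ and lie in $A\cup M$ contribute at most $2\beta_0\eta'$. The other terms of $H_M$ have $|I|>m$ and contribute at most $2\beta_m$. Both channels act on $M$, so
\[
\rho(H_M)\le2\beta_0\eta'+2\beta_m .
\]
Letting $N\to\infty$, then $\eta\to0$, and finally $m\to\infty$, we obtain $e=0$.
\end{proof}

\subsection{Mixtures over a Product Measure}

Let $S=\{0,1\}^{[0,\infty)}$, and let $(\cZ,P)=\prod_n(\cZ_n,P_n)$ be a product of finite probability spaces with strictly positive weights. The next result adapts the usual analysis of factors built from equivalence relations \cite{FM}.

\begin{proposition}\label{itpfi}
Let $(\mu^\zeta)_{\zeta\in\cZ}$ be a Borel family of probability measures on $S$ with the following properties.
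\begin{itemize}
\item[1.)] There are a Borel set $S_0\subset S$ and a Borel map $z:S_0\to\cZ$ such that each $\mu^\zeta$ is concentrated on $z^{-1}(\zeta)$. Moreover, $z(x)\sim z(x')$ whenever $x,x'\in S_0$ differ by a flip.
\item[2.)] If $\zeta\sim\zeta'$, then $\mu^\zeta$ and $\mu^{\zeta'}$ have the same marginal on some half-line.
\item[3.)] Every flip-invariant Borel set has $\mu^\zeta$-measure $0$ or $1$.
\end{itemize}
Put $\varphi=\int\omega_{\mu^\zeta}\,dP(\zeta)$. Then $\pi_\varphi(\A_R)''$ has a corner isomorphic to $\bigotimes_n(M_{|\cZ_n|}(\mathbb C),P_n)$.
\end{proposition}

\begin{proof}
Consider the measure $m(d\zeta,dx)=P(d\zeta)\mu^\zeta(dx)$ on $\cZ\times S$. Form $\tilde m$ from its images under flips of $x$, as in Section \ref{sqrt}. Then $\A_R$ acts on $L^2(\tilde m)$, and the vector $\Psi=\sqrt m$ implements $\varphi$. Let $\N$ be the von Neumann algebra generated by this representation. It contains the multiplication operators by bounded Borel functions of $x$. For a Borel set $B\subset\cZ$, define multiplication operators
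\[
e_B=1_{\{\zeta\in B\}}\in\N',\qquad\chi_B=1_{\{x\in S_0,\ z(x)\in B\}}\in\N .
\]
By 1.) we have $e_B\Psi=\chi_B\Psi$. Functions of $\zeta$ and functions of $x$ together generate $L^\infty(\tilde m)$, so $\Psi$ is cyclic for $\N$. Hence $\N\cong\pi_\varphi(\A_R)''$, and $\Psi$ defines a faithful normal state $\psi$ on $\N'$. We shall determine $\N'$.

The algebra $\D$ generated by the $e_B$ is maximal abelian in $\N'$. Indeed, an element of $\N'\cap\D'$ commutes with $L^\infty(\tilde m)$ and with the flips. It is thus multiplication by a flip-invariant function, and by 3.) this function depends only on $\zeta$.

Give each $\cZ_n$ the structure of a cyclic group. The countable group $\Gamma=\bigoplus_n\cZ_n$ acts on $\cZ$ by translations. It preserves the class of $P$ and is simply transitive on each $\sim$-class. By 2.), the measures $\mu^\zeta$ and $\mu^{\theta\zeta}$, $\theta\in\Gamma$, agree on flip-invariant sets. A set is $\tilde m$-null precisely when its saturation under flips is $m$-null. So $(\zeta,x)\mapsto(\theta\zeta,x)$ preserves the class of $\tilde m$ and defines a unitary $U_\theta\in\N'$.

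Let $\mathcal Q\subset\N'$ be generated by $\D$ and the $U_\theta$. For $\alpha,\beta\in\cZ_1\times\dots\times\cZ_k$, let $e_\beta$ be the projection belonging to the cylinder of $\beta$. The operators $U_{\alpha-\beta}\,e_\beta$ are compatible systems of matrix units, and they generate $\mathcal Q$. For $\theta\ne0$, the vector $U_\theta e_\beta\Psi$ is supported where $z(x)\neq\zeta$, so it is orthogonal to $\Psi$. Therefore $\psi$ is the product state given by the $P_n$ on these matrix units. As it is faithful and normal,
\begin{equation}\label{Q}
\mathcal Q\cong\bigotimes_n\big(M_{|\cZ_n|}(\mathbb C),P_n\big).
\end{equation}

Next we show that $\N'\Psi\subset\overline{\mathcal Q\Psi}$. Let $\Delta$ be the indicator function of $\{x\in S_0,\ z(x)=\zeta\}$. It is the strong limit, as $k\to\infty$, of $\sum_\alpha e_\alpha\chi_\alpha$, the sum running over $\cZ_1\times\dots\times\cZ_k$. For $T\in\N'$,
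\[
\Delta T\Psi=\lim_k\sum_\alpha e_\alpha T\chi_\alpha\Psi=\lim_k\Big(\sum_\alpha e_\alpha Te_\alpha\Big)\Psi .
\]
The operators in brackets are uniformly bounded, and any weak limit point of them lies in $\N'\cap\D'=\D$. Hence $\Delta T\Psi\in\D\Psi$. By 1.), $\tilde m$-almost every point with $x\in S_0$ satisfies $z(x)\sim\zeta$, which means $\chi_\cZ=\sum_\theta U_\theta^*\Delta U_\theta$. Since $\chi_\cZ T\Psi=T\Psi$, we find
\[
T\Psi=\sum_\theta U_\theta^*\,\Delta(U_\theta T)\Psi\in\overline{\mathcal Q\Psi}.
\]

The relation $e_B\Psi=\chi_B\Psi$ also gives $\psi(e_BT)=\psi(Te_B)$ for $T\in\N'$. So the modular group $\sigma^\psi$ fixes $\D$ pointwise. Then $U_\theta^*\sigma^\psi_t(U_\theta)$ commutes with $\D$ and belongs to $\D$, which shows that $\mathcal Q$ is invariant under $\sigma^\psi$. By Takesaki's theorem \cite{Ta}, there is a $\psi$-preserving conditional expectation of $\N'$ onto $\mathcal Q$, implemented by the projection onto $\overline{\mathcal Q\Psi}$. This projection is the identity on $\N'\Psi$, and so $\N'=\mathcal Q$.

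Finally, let $s\in\N$ be the projection onto $\overline{\N'\Psi}$. On its range, $\Psi$ is cyclic and separating for $\N'$, whose commutant there is $s\N s$. Thus $s\N s$ is anti-isomorphic to $\mathcal Q$. The algebra \eqref{Q} is anti-isomorphic to itself by transposition, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AW} H. Araki and E. J. Woods, A classification of factors, Publ. RIMS Kyoto Univ. Ser. A 4 (1968), 51--130.
\bibitem{Au} K. M. R. Audenaert, A sharp continuity estimate for the von Neumann entropy, J. Phys. A 40 (2007), 8127--8136.
\bibitem{BK} F. G. S. L. Brand\~ao and M. J. Kastoryano, Finite correlation length implies efficient preparation of quantum thermal states, Commun. Math. Phys. 365 (2019), 1--16.
\bibitem{BR} O. Bratteli and D. W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 2}, 2nd ed., Springer, 1997.
\bibitem{BCMNS} S. Bravyi, L. Caha, R. Movassagh, D. Nagaj and P. W. Shor, Criticality without frustration for quantum spin-1 chains, Phys. Rev. Lett. 109 (2012), 207202.
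\bibitem{Co} A. Connes, Une classification des facteurs de type III, Ann. Sci. \'Ecole Norm. Sup. 6 (1973), 133--252.
\bibitem{FR} O. Fawzi and R. Renner, Quantum conditional mutual information and approximate Markov chains, Commun. Math. Phys. 340 (2015), 575--611.
\bibitem{FM} J. Feldman and C. C. Moore, Ergodic equivalence relations, cohomology, and von Neumann algebras II, Trans. Amer. Math. Soc. 234 (1977), 325--359.
\bibitem{Ha} M. B. Hastings, An area law for one-dimensional quantum systems, J. Stat. Mech. (2007), P08024.
\bibitem{KMSW} M. Keyl, T. Matsui, D. Schlingemann and R. F. Werner, Entanglement, Haag-duality and type properties of infinite quantum spin chains, Rev. Math. Phys. 18 (2006), 935--970.
\bibitem{LY} R. Liu and J. Yi, Translation-invariant pure states with exotic half-chain factors, arXiv:2610.24154 (2026).
\bibitem{LSW} L. van Luijk, A. Stottmeister and H. Wilming, Critical fermions are universal embezzlers, Nature Physics 21 (2025).
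\bibitem{MSW} R. Masaoka, T. Soejima and H. Watanabe, Quadratic dispersion relations in gapless frustration-free systems, Phys. Rev. B 110 (2024), 195140.
\bibitem{Ma} T. Matsui, Boundedness of entanglement entropy and split property of quantum spin chains, Rev. Math. Phys. 25 (2013), 1350017.
\bibitem{MS} R. Movassagh and P. W. Shor, Supercritical entanglement in local systems: counterexample to the area law for quantum matter, Proc. Natl. Acad. Sci. USA 113 (2016), 13278--13282.
\bibitem{Or} D. S. Ornstein, On the root problem in ergodic theory, Proc. Sixth Berkeley Symposium on Mathematical Statistics and Probability, Vol. II (1972), 347--356.
\bibitem{Ro} R. M. Robinson, Undecidability and nonperiodicity for tilings of the plane, Invent. Math. 12 (1971), 177--209.
\bibitem{RK} D. S. Rokhsar and S. A. Kivelson, Superconductivity and the quantum hard-core dimer gas, Phys. Rev. Lett. 61 (1988), 2376--2379.
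\bibitem{Ta} M. Takesaki, Conditional expectations in von Neumann algebras, J. Funct. Anal. 9 (1972), 306--321.
\bibitem{VWPC} F. Verstraete, M. M. Wolf, D. P\'erez-Garc\'ia and J. I. Cirac, Criticality, the area law, and the computational power of projected entangled pair states, Phys. Rev. Lett. 96 (2006), 220601.
\end{thebibliography}

\end{document}
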